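\documentclass[preprint,aip,jcp]{revtex4-1}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact phase diagrams and a sharp condition for equal free-energy barriers in a generalized model for aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free-energy barriers and phase diagrams of aggregating systems are often extracted from the conformational density of states, which leaves out the kinetic energy.
For the generalized Thirring model, where an aggregate of $n$ particles has energy $-\nu(n^\alpha-1)$, this practice has been supported by numerical comparisons at selected parameters.
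Here we solve the model for a large number $N$ of particles, for every $\alpha>1$ and every kinetic heat capacity $a$ per particle.
We prove that the conformational and total-energy barriers agree to order $N$, for all $1<\alpha\le2$ and all concentrations at which there is a transition, if and only if $a\le a_0$, where $a_0$ is an explicit constant between $2$ and $2.22$.
The practice is thus justified for up to four quadratic degrees of freedom per particle, but not for five.
For point particles in three dimensions it fails when $\alpha\ge2.6$.
The two spinodal temperatures, in contrast, always separate below a threshold concentration, and their ratio diverges at infinite dilution.
We also obtain the microcanonical critical point from a cubic equation, and the term of order one by which the two barriers differ.
\end{abstract}

\maketitle

\section{Introduction}

Microcanonical entropies give direct access to transition temperatures, latent heats, and free-energy barriers of finite systems~\cite{gross}, and they have become the input of rate theories for aggregation~\cite{rizzi2020,trugilhoEPL,trugilho2024}.
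Those theories are formulated in terms of an energy distribution, while Monte Carlo algorithms usually provide the density of states of the potential energy alone.
The kinetic energy is known to matter in principle.
It acts as a finite heat bath~\cite{chomaz}, it can change the singularities of the entropy~\cite{casetti}, and it can thereby affect which macrostates are realized at fixed energy~\cite{ellis}.
In simulations of droplet formation, however, it was found to shift the canonical barrier without changing its leading coefficient~\cite{zierenberg,janke}.

Thirring's model~\cite{thirring} is a natural setting in which to decide such questions.
For its usual exponent $\alpha=2$, Campa {\it et al.}~\cite{campa} located the canonical and microcanonical critical points by Landau expansions and presented the first-order lines, and Saadat {\it et al.}~\cite{saadat} related the total-energy barrier to the lifetimes of the phases.
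The conformational free energy for integer $\alpha\ge2$ also appears in the theory of exponential random graphs, where its critical point and transition line were obtained by Radin and Yin~\cite{radinyin}.

The closest work to ours is that of Trugilho and Rizzi~\cite{source}, who studied the range $1\le\alpha\le2$ as a model for aggregation.
From numerical data, presented for $\alpha=2$ and $\alpha=1.2$, they inferred scaling relations in $N$.
They also concluded that the conformational and total-energy descriptions give the same phase diagrams, latent heats, and barriers, apart from a small deviation of the spinodal temperature at low concentration.
We are not aware of a proof of these statements, or of a determination of their range of validity.

In this work we provide both.
After proving the scaling relations and locating the critical points for every $\alpha>1$, we reduce each comparison between the two descriptions to the stability of a single state at fixed total energy.
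Our main result, Theorem~\ref{th:main}, gives the exact largest kinetic heat capacity for which the barriers agree throughout $1<\alpha\le2$.
We then show that this agreement fails at larger exponents (Theorem~\ref{th:large}), that the spinodal deviation survives the limit $N\to\infty$ and becomes arbitrarily large in relative terms (Theorem~\ref{th:spin}), and we compute the finite-size difference between the barriers (Theorem~\ref{th:finite}).
All decimal values derived here are evaluations of explicit formulas, and no simulations are used.

\section{Model description}

We take $N$ particles in a volume $V$ that contains a region of volume $V_0$.
When $n\ge1$ particles occupy that region, the potential energy is~\cite{thirring,source}
\begin{equation}
E_p(n)=-\nu(n^\alpha-1),\qquad \nu>0,\quad \alpha>1 .
\end{equation}
The dimensionless concentration is $\rho=V_0/V=1/(1+e^\eta)$, so that large $\eta$ means a dilute system.
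We set $k_B=1$ and abbreviate $\kappa=\alpha-1$.

Each particle carries $2a$ quadratic degrees of freedom, so that $a>0$ is the kinetic heat capacity per particle.
References~\cite{campa,source} treat point particles in three dimensions, for which $a=3/2$.
Rigid linear and nonlinear molecules correspond to $a=5/2$ and $a=3$.

\subsection{Density of states}

The conformational density of states is the binomial weight $\Omega_p(n)=\binom{N}{n}\rho^n(1-\rho)^{N-n}$.
We use the reduced variables
\begin{equation}
x=\frac nN,\qquad \epsilon=\frac{E-\nu}{\nu N^\alpha},\qquad t=\frac1\beta=\frac{T}{\nu N^{\kappa}} .
\label{scal}
\end{equation}
Integration over the momenta shows that the number of states with total energy below $E$ equals, up to a factor independent of $E$,
\begin{equation}
W_N(\epsilon)=\sum_{n=1}^N\Omega_p(n)\,(\epsilon+x^\alpha)_+^{aN},\qquad \epsilon>-1 .
\label{W}
\end{equation}
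As in Ref.~\cite{source}, the two entropies to be compared are $S=\ln W_N$ and $S_p=\ln\Omega_p$.
The corresponding canonical weights are $W_N(\epsilon)e^{-N\beta\epsilon}$ and $\Omega_p(n)e^{N\beta x^\alpha}$.
Quantities obtained from $S_p$ carry the subscript $p$.

\section{Microcanonical thermostatistics}

\subsection{Microcanonical entropy}
\label{sec:entropy}

Let $D(x\|p)=x\ln(x/p)+(1-x)\ln[(1-x)/(1-p)]$, and define
\begin{equation}
s(\epsilon,x)=a\ln(\epsilon+x^\alpha)-D(x\|\rho),\qquad s(\epsilon)=\max_{0\le x\le1}s(\epsilon,x),
\end{equation}
with $s(\epsilon,x)=-\infty$ if $\epsilon+x^\alpha\le0$.
Throughout, $z=x/(1-x)$ and $w(x)=\partial_xD(x\|\rho)=\eta+\ln z$.
Where $s(\epsilon,x)$ is finite, its derivative $\partial_xs=a\alpha x^\kappa/(\epsilon+x^\alpha)-w$ is positive for $0<x\le\rho$ and tends to $-\infty$ as $x\to1$.
Hence all maximizers lie in $(\rho,1)$.
On this interval $w>0$ and
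\begin{equation}
\partial_xs=w\,\frac{\cE(x)-\epsilon}{\epsilon+x^\alpha},\qquad
\cE(x)=a\,t(x)-x^\alpha,\qquad t(x)=\frac{\alpha x^\kappa}{w(x)} .
\label{stat}
\end{equation}
Every $x\in(\rho,1)$ is therefore stationary at exactly one energy, $\cE(x)$.
We call $x$ {\it realized} if it is a global maximizer of $s(\cE(x),\cdot)$.

The standard bounds~\cite{cover} $(N+1)^{-1}e^{-ND(x\|\rho)}\le\Omega_p(n)\le e^{-ND(x\|\rho)}$ give
\begin{equation}
N^{-1}\ln W_N(\epsilon)=s(\epsilon)+O(N^{-1}\ln N),
\label{limit}
\end{equation}
uniformly on compact subsets of $(-1,\infty)$.
For the upper bound, Eq.~\ref{W} has $N$ terms, each at most $e^{Ns(\epsilon)}$.
For the lower bound we keep the term nearest to a maximizer, noting that the maximizers stay in a compact set on which $s(\epsilon,x)$ is smooth.

The reduced microcanonical temperature is exactly $t_N=NW_N/W_N'=\langle\epsilon+x^\alpha\rangle/a$, where the average has weights $\Omega_p(n)(\epsilon+x^\alpha)_+^{aN-1}$.
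By the same bounds, these weights concentrate on the maximizers.
Thus, if $\epsilon_N\to\epsilon$, every limit point of $t_N(\epsilon_N)$ lies between the extreme values of $t(x)$ over the maximizers at $\epsilon$.
If the maximizer $\bar x$ is unique, then $\langle n\rangle/N\to\bar x$ and $t_N\to t(\bar x)$.
This proves, for every $\alpha>1$, the relations $E\propto\nu N^\alpha$, $S\propto N$, $\bar n\propto N$, and $T\propto\nu N^{\alpha-1}$ inferred in Ref.~\cite{source}.

In the conformational ensemble, $S_p(n)-S_p(n+1)=\eta+\ln[(n+1)/(N-n)]\to w(x)$, so the limiting temperature is again $t(x)$.
The difference is that the conformational caloric curve visits every $x$, whereas the total-energy curve $(\cE(x),t(x))$ visits only the realized ones.

\subsection{Microcanonical temperatures and critical points}

Differentiation of Eq.~\ref{stat} yields
\begin{equation}
t'=\frac{\alpha x^{\kappa-1}}{w^2}\Big(\kappa w-\frac1{1-x}\Big),\qquad
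\cE'=-\frac{a\alpha x^\kappa}{w^2}\,\chi,\qquad
\chi(x)=\frac{w^2}a-\frac{\kappa w}x+\frac1{x(1-x)} .
\label{der}
\end{equation}
Here $\chi=-\partial_x^2s$ at the stationary point.
As $x$ goes from $\rho$ to $1$, $t$ goes from $\infty$ to $0$ and $\cE$ goes from $\infty$ to $-1$.

By Eq.~\ref{der}, $t'>0$ exactly when $\eta>(1+z)/\kappa-\ln z$.
The right side is strictly convex in $z$, with its minimum at $z=\kappa$.
The canonical critical point is therefore
\begin{equation}
x_c=\frac\kappa\alpha,\qquad \eta_{\rm cp}=\frac\alpha\kappa-\ln\kappa ,
\label{cp}
\end{equation}
which is the formula of Ref.~\cite{radinyin}, here for real $\alpha>1$.
For $\eta\le\eta_{\rm cp}$, $t$ is strictly decreasing.
For $\eta>\eta_{\rm cp}$, it increases on one interval $[x_-,x_+]$ and decreases outside it.
The ends $x_-<x_c<x_+$ solve $\eta=(1+z)/\kappa-\ln z$, and the conformational spinodal and solubility temperatures are
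\begin{equation}
t_{p,\pm}=t(x_\pm)=\alpha\kappa\,x_\pm^\kappa(1-x_\pm).
\label{tpm}
\end{equation}

The microcanonical critical point follows from the function
\begin{equation}
h(y)=\frac1{\kappa(1-y)}+a\kappa y-\ln\!\big[a\kappa^2y(1-y)\big],\qquad 0<y<1,
\end{equation}
which is strictly convex and diverges at both ends.
We put $\eta_{\rm mp}=\min h$.
The minimizer is the unique root in $(0,1)$ of the cubic equation $y+a\kappa^2y(1-y)^2=\kappa(1-y)(1-2y)$.

\begin{proposition}
\label{pr:micro}
One has $\eta_{\rm mp}>\eta_{\rm cp}$.
For $\eta\le\eta_{\rm mp}$, the maximizer is unique at every energy and every $x\in(\rho,1)$ is realized.
For $\eta>\eta_{\rm mp}$, there is exactly one energy $\epsilon_{\rm j}$ with two maximizers, $x_L<x_R$.
The realized states are then $(\rho,x_L]$, at energies $\epsilon\ge\epsilon_{\rm j}$, and $[x_R,1)$, at energies $\epsilon\le\epsilon_{\rm j}$.
\end{proposition}

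\pf
With $y=xw/a\kappa>0$, one has $x^2\chi=z-a\kappa^2y(1-y)$.
At a zero of $\chi$, therefore, $z=a\kappa^2y(1-y)$ and $y<1$.
It follows that $w=a\kappa y(1+1/z)=a\kappa y+1/[\kappa(1-y)]$, and so $\eta=w-\ln z=h(y)$.
These steps are reversible, so the zeros of $\chi$ correspond one to one to the solutions of $h(y)=\eta$.

Differentiating the identity $\chi=0$ along the curve $(x(y),\eta=h(y))$, with $\partial_\eta\chi=\kappa(2y-1)/x$ and $dx/dy=a\kappa^2(1-x)^2(1-2y)$, gives
\[
a\kappa\,x(1-x)^2\,\partial_x\chi=h'(y).
\]
At $y=1/2$ this holds by continuity.
Also, $\chi>0$ near both ends of $(\rho,1)$.
Hence, for $\eta\le\eta_{\rm mp}$, $\chi$ is positive except at one point at most.
Then $\cE$ is strictly decreasing, and each energy has a single stationary point.

For $\eta>\eta_{\rm mp}$, $\chi$ has two simple zeros, so $\cE$ decreases, increases, and decreases again.
On an interval of energies, $s(\epsilon,\cdot)$ then has two local maxima $x'<x''$, and elsewhere it has one.
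The difference $s(\epsilon,x'')-s(\epsilon,x')$ has derivative $a/(\epsilon+x''^\alpha)-a/(\epsilon+x'^\alpha)<0$.
It is positive at the lower end of the interval, where $x'$ merges with the local minimum, and negative at the upper end.
It thus vanishes exactly once.

Finally, $\chi=0$ implies $t'>0$ by Eq.~\ref{der}, so $\eta_{\rm mp}>\eta_{\rm cp}$.
\eop

For $a=3/2$ and $\alpha=2$, we obtain $\eta_{\rm cp}=2$ and $\eta_{\rm mp}\approx2.969$, the values of Ref.~\cite{campa}.
For $\alpha=1.2$, we obtain $\eta_{\rm cp}\approx7.61$ and $\eta_{\rm mp}\approx10.78$.
This accounts for the observation in Ref.~\cite{source} of a convex intruder at $\eta=9$, but of a jump in $\bar n$ only for $\eta\ge12$.

\subsection{Free-energy profiles and free-energy barriers}

From now on $\eta>\eta_{\rm cp}$.
The conformational canonical weight has exponent $N\phi_\beta(x)$, where
\begin{equation}
\phi_\beta(x)=\beta x^\alpha-D(x\|\rho),\qquad \phi_\beta'(x)=w(x)\,[\beta t(x)-1]\quad(x>\rho).
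\label{phi}
\end{equation}
For $t_{p,-}<1/\beta<t_{p,+}$, this function has a diluted and an aggregated local maximum.
The aggregated height minus the diluted one increases strictly with $\beta$, since its derivative is the difference of the two values of $x^\alpha$, and it changes sign on this range.
It therefore vanishes at a unique $\beta^*$.
We denote the stationary points of $\phi_{\beta^*}$ by $x_1,x_2,x_3$, so that $x_1<x_-<x_2<x_+<x_3$.
The conformational profile and barrier per particle are
\begin{equation}
f_p(x)=\phi_{\beta^*}(x_1)-\phi_{\beta^*}(x),\qquad B_p=f_p(x_2).
\end{equation}

To pass to the total energy, let $J(k)=k-1-\ln k$, which is positive for $k\ne1$.
Direct substitution gives
\begin{equation}
s(\epsilon,x)-\beta\epsilon=\phi_\beta(x)-aJ\big(\beta(\epsilon+x^\alpha)/a\big)+a\ln(a/\beta)-a .
\label{identity}
\end{equation}
At $\beta^*$, the profile $\beta^*\epsilon-s(\epsilon)$, shifted to have minimum zero, is thus
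\begin{equation}
f(\epsilon)=\min_x\Big[f_p(x)+aJ\big(\beta^*(\epsilon+x^\alpha)/a\big)\Big].
\label{f}
\end{equation}
Put $\epsilon_i=\cE(x_i)=a/\beta^*-x_i^\alpha$.
Then $f$ vanishes only at $\epsilon_1$ and $\epsilon_3$, where $x_1$ and $x_3$ are the unique maximizers of $s$.
So both descriptions have the transition temperature $1/\beta^*$ and the reduced latent heat $x_3^\alpha-x_1^\alpha$.

We define $B$ as the maximum of $f$ on $[\epsilon_3,\epsilon_1]$.
We define $t_-$ and $t_+$ as the minimum and maximum of $t(x)$ over the realized $x\in[x_1,x_3]$.
By Proposition~\ref{pr:micro}, these are the realized states with energies in $[\epsilon_3,\epsilon_1]$.

These quantities are the limits of their finite-$N$ counterparts in Ref.~\cite{source}.
There, the temperature is tuned until the two peaks of the canonical weight have equal height, and the barrier $\beta^*\Delta F^\dagger$ is the logarithm of the ratio between that height and the intervening minimum.
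The uniform convergence in Eq.~\ref{limit}, with the tail bound $W_N\le(1+\epsilon)^{aN}$, shows that the equal-height inverse temperature tends to $\beta^*$, that the peaks tend to $\epsilon_1$ and $\epsilon_3$, and that $\beta^*\Delta F^\dagger/N\to B$.
Likewise, $\beta^*\Delta F_p^\dagger/N\to B_p$.
By Sec.~\ref{sec:entropy}, the extreme values of $t_N$ between the peaks tend to $t_\pm$.

\begin{proposition}
\label{pr:crit}
One has $B\le B_p$, with equality if and only if $x_2$ is realized.
Moreover, $t_-\ge t_{p,-}$ and $t_+\le t_{p,+}$, with equality if and only if $x_-$, respectively $x_+$, is realized.
\end{proposition}

\pf
For $\epsilon\in[\epsilon_3,\epsilon_1]$, choose in Eq.~\ref{f} the $x\in[x_1,x_3]$ at which the argument of $J$ is one.
Then $f(\epsilon)\le f_p(x)\le B_p$, and the last inequality is strict unless $\epsilon=\epsilon_2$.
So $B=B_p$ exactly when $x_2$ attains the minimum in Eq.~\ref{f} at $\epsilon_2$.
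By Eq.~\ref{identity}, this means that $x_2$ is realized.
The other claims hold because the realized part of $[x_1,x_3]$ is compact, and $x_-$ and $x_+$ are the unique minimizer and maximizer of $t$ on $[x_1,x_3]$.
\eop

\subsection{A test for realized states}

Fix $x\in(\rho,1)$, put $q=xw(x)$, and compare $x$ with $rx$, where $0\le r\le1/x$.
Let
\begin{equation}
m(r)=\frac{r^\alpha-1}{\alpha(r-1)}=\int_0^1[1+\lambda(r-1)]^\kappa\,d\lambda .
\label{m}
\end{equation}
Since $D(rx\|\rho)-D(x\|\rho)=D(rx\|x)+q(r-1)$, the entropy gap $\Delta(r)=s(\cE(x),x)-s(\cE(x),rx)$ is
\begin{equation}
\Delta(r)=D(rx\|x)+q(r-1)-a\ln\Big[1+\frac qa(r-1)\,m(r)\Big].
\label{gap}
\end{equation}
The state $x$ is realized exactly when $\Delta\ge0$ for all $r$.
For $r\ne1$, the right side is convex in $q$ and is smallest when the argument of the logarithm equals $m$.
Therefore
\begin{equation}
\Delta(r)\ge D(rx\|x)-aJ(1/m),\qquad\text{with equality if}\quad q=\frac{a(m-1)}{m(r-1)} .
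\label{test}
\end{equation}
This lower bound does not contain the concentration.

\section{Results}

Let $I(y)=\frac12[(1+y)\ln(1+y)+(1-y)\ln(1-y)]$, so that $I'=\artanh$, and define
\begin{equation}
a_0=\min_{0<y\le1}\ \frac{I(y)}{J\big(2/(2-y)\big)} .
\label{a0}
\end{equation}
The minimum is attained, because the quotient tends to $4$ as $y\to0$ and equals $\ln2/(1-\ln2)<2.26$ at $y=1$.

\begin{theorem}
\label{th:main}
The equality $B=B_p$ holds for all $1<\alpha\le2$ and all $\eta>\eta_{\rm cp}$ if and only if $a\le a_0$.
In that case $t_+=t_{p,+}$ as well.
The constant satisfies $2<a_0<2.22$.
\end{theorem}

We prove the bounds and the necessity in Sec.~\ref{sec:two}, and the sufficiency in Sec.~\ref{sec:less}.

\subsection{Case $\alpha=2$}
\label{sec:two}

At $y=0.96$ one has $I=0.5951\ldots$ and $J=0.2691\ldots$, so $a_0<2.22$.
For the lower bound, note that
\[
\frac{2}{y^2}\,J\Big(\frac2{2-y}\Big)=\frac12\int_0^1\frac{\lambda\,d\lambda}{(1-\lambda y/2)^2}
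\]
is convex in $y$.
It equals $1/4$ at $y=0$ and $2(1-\ln2)<0.614$ at $y=1$, so it is at most $1/4+0.364\,y$.
The Taylor series of $I$ gives $I(y)/y^2\ge1/2+y^2/12+y^4/30$.
The difference $1/4-0.364\,y+y^2/12+y^4/30$ decreases on $[0,1]$ and is positive at $y=1$.
Hence $a_0>2$.

For $\alpha=2$, the function $\phi_\eta$ is symmetric about $x=1/2$.
Thus $\beta^*=\eta$ and $x_2=1/2$, and at this state $q=\eta/2$.
With $r=1-y$ one has $D(r/2\|1/2)=I(y)$ and $1/m=2/(2-y)$, and Eq.~\ref{test} is an equality at $\eta=2a/(2-y)$.

If $a>a_0$, take for $y$ the minimizer in Eq.~\ref{a0}.
The corresponding $\eta$ exceeds $a$, and hence $\eta_{\rm cp}=2$, and $\Delta(1-y)<0$.
By Proposition~\ref{pr:crit}, $B<B_p$, which proves the necessity in Theorem~\ref{th:main}.
The choice $y=1$ gives simple examples: the barriers differ at order $N$ for $a=5/2$ at $\eta=5$, and for $a=3$ at $\eta=6$.

\subsection{Case $1<\alpha\le2$}
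\label{sec:less}

For $\alpha\ne2$ there is no symmetry, and $x_2$ is known only implicitly.
We locate it relative to $x_c$ by a comparison with the symmetric case.
For $0\le r\le\alpha/\kappa$, put
\begin{equation}
D_c(r)=D(rx_c\|x_c),\qquad G(r)=\frac{r^\alpha-1}\alpha-r+1=(r-1)(m-1).
\end{equation}
Both functions vanish, with their first derivatives, at $r=1$.
Their second derivatives are
\begin{equation}
G''=\kappa r^{\kappa-1},\qquad D_c''=\frac{\kappa}{r(\alpha-\kappa r)}=\frac{G''}{1-K},\qquad K(r)=1-\alpha r^\kappa+\kappa r^\alpha .
\end{equation}
The function $K$ falls from $K(0)=1$ to $K(1)=0$ and rises again to $K(\alpha/\kappa)=1$.
In particular, $D_c\ge G$.
The next two lemmas hold for all $\alpha>1$.
In them, ``has the sign of'' allows the value zero, and means that the quantity vanishes when $\alpha=2$.

\begin{lemma}
\label{le:comp}
Wherever $\alpha G(r)\le1$, the difference $D_c(r)-\frac2\alpha I\big(\sqrt{\alpha G(r)}\big)$ has the sign of $(\alpha-2)(r-1)$.
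\end{lemma}

\pf
Let $Y=\operatorname{sgn}(r-1)\sqrt{\alpha G}$, which is smooth for $r>0$, and let $F=\frac2\alpha I(Y)$.
Using $G''=\frac2\alpha(YY''+Y'^2)$, we find for $0<r<\alpha/\kappa$ and $Y^2<1$ that
\begin{equation}
D_c''-F''=G''\Big[\frac1{1-K}-\frac1{1-Y^2}\Big]+\frac2\alpha\,Y''\Big[\frac Y{1-Y^2}-\artanh Y\Big].
\label{second}
\end{equation}

For the first term, $(K-\alpha G)'=\alpha[1-r^\kappa-\kappa r^{\kappa-1}(1-r)]$.
This has the sign of $\alpha-2$, by the tangent-line inequality for $r^\kappa$.
Since $K-\alpha G$ vanishes at $r=1$,
\begin{equation}
K-\alpha G\ \text{ has the sign of }\ (\alpha-2)(r-1).
\label{KG}
\end{equation}

For the second term, $Y''=\alpha^2(2GG''-G'^2)/(4Y^3)$.
The factor $2GG''-G'^2$ vanishes at $r=1$, and its derivative $2GG'''$ has the sign of $\alpha-2$.
So $Y''$ has the sign of $\alpha-2$.
The last bracket in Eq.~\ref{second} has the sign of $Y$.

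Both terms in Eq.~\ref{second} thus have the sign of $(\alpha-2)(r-1)$.
Integrating twice from $r=1$, where $D_c-F$ and its derivative vanish, proves the claim.
The endpoints follow by continuity.
\eop

\begin{lemma}
\label{le:top}
For every $\eta>\eta_{\rm cp}$, one has $x_2\ge x_c$ if $\alpha\le2$, and $x_2\le x_c$ if $\alpha\ge2$.
\end{lemma}

\pf
Let $\beta_0=1/t(x_c)$.
Since $x_-<x_c<x_+$, the point $x_c$ is the local minimum that separates the two maxima of $\phi_{\beta_0}$.
With $q=x_cw(x_c)$,
\begin{equation}
\phi_{\beta_0}(rx_c)-\phi_{\beta_0}(x_c)=qG(r)-D_c(r).
\label{pair}
\end{equation}

Suppose that $\alpha\le2$.
For $r<1$ we have $\alpha G(r)\le\alpha G(0)=\kappa\le1$, while Eq.~\ref{KG} gives $\alpha G(\alpha/\kappa)\ge1$.
Each $r<1$ therefore has a partner $r'\in(1,\alpha/\kappa]$ with $G(r')=G(r)$.
By Lemma~\ref{le:comp}, $D_c(r')\le D_c(r)$.
Equation~\ref{pair} then shows that the aggregated maximum is at least as high as the diluted one, so $\beta^*\le\beta_0$.
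That is, $t(x_2)\ge t(x_c)$, and since $t$ increases on $[x_-,x_+]$, we get $x_2\ge x_c$.

If $\alpha\ge2$, each $r'\in(1,\alpha/\kappa]$ satisfies $\alpha G(r')\le K(r')\le1\le\alpha G(0)$.
It has a partner $r<1$ with the same $G$ and with $D_c(r)\le D_c(r')$, and the conclusions are reversed.
\eop

\begin{lemma}
\label{le:stable}
Let $1<\alpha\le2$ and $a\le a_0$.
Then every $x\in(\rho,1)$ with $x\ge x_c$ is realized and has $\chi(x)>0$.
If $a<a_0$, it is the only maximizer at its energy.
\end{lemma}

\pf
The derivative $\partial_r^2D(rx\|x)=x/[r(1-rx)]$ increases with $x$, so $D(rx\|x)\ge D_c(r)$.
We claim that
\begin{equation}
D_c(r)\ge a_0\,J(1/m(r)).
\label{key}
\end{equation}

For $r>1$, Eq.~\ref{m} and $\kappa\le1$ give $0<m-1\le(r-1)/2$.
Also, $J(1/m)=\int_1^m(u-1)u^{-2}du\le(m-1)^2/2$.
Hence $D_c\ge G\ge2(m-1)^2\ge4J(1/m)$, and $4>a_0$.

For $r<1$, Eq.~\ref{m} shows that $m$ is concave, with $m(0)=1/\alpha$ and $m(1)=1$.
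So $0<1-m\le(1-r)\kappa/\alpha$, and $y=2(1-m)$ lies in $(0,1]$.
Since $\alpha^2\ge4\kappa$,
\[
\alpha G=\alpha(1-r)(1-m)\ge\frac{\alpha^2}{4\kappa}\,y^2\ge y^2 .
\]
Lemma~\ref{le:comp} and the definition of $a_0$ now give
\[
D_c\ge\frac2\alpha I(y)\ge I(y)\ge a_0J\Big(\frac2{2-y}\Big)=a_0J(1/m).
\]

This proves Eq.~\ref{key}.
By Eq.~\ref{test}, $\Delta(r)\ge(a_0-a)J(1/m)\ge0$, and this is strictly positive for $r\ne1$ if $a<a_0$.
Finally, $x^2\chi=z-\kappa q+q^2/a\ge\kappa-a\kappa^2/4>0$, since $z\ge\kappa$ and $a\kappa<4$.
\eop

Lemma~\ref{le:top} gives $x_2\ge x_c$, and $x_+>x_c$ always holds.
Both states are realized by Lemma~\ref{le:stable}, and Proposition~\ref{pr:crit} completes the proof of Theorem~\ref{th:main}.

\subsection{Case $\alpha>2$}

The second half of Lemma~\ref{le:top} shows that the restriction on the exponent cannot be dropped.

\begin{theorem}
\label{th:large}
If $\alpha\ge2$ and $a>\ln\alpha/(\kappa-\ln\alpha)$, then $B<B_p$ on a nonempty open set of concentrations.
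For $a=3/2$, this applies to every $\alpha\ge2.6$.
\end{theorem}

\pf
By the implicit function theorem, $q_2=x_2w(x_2)$ is continuous in $\eta$.
As $\eta\downarrow\eta_{\rm cp}$, we have $x_2\to x_c$ and $q_2\to1$.
As $\eta\to\infty$, we have $x_1\to0$ and $x_3\to1$, while $\phi_\beta=\beta x^\alpha-\eta x+O(1)$ uniformly in $x$.
Equal heights then force $\beta^*/\eta\to1$.
So $x_2$ tends to the minimizer $\alpha^{-1/\kappa}$ of $x^\alpha-x$, and $q_2\to\infty$.

The hypothesis and the inequality $\alpha\ln\alpha>\kappa$ imply $a\kappa>1$, so $q_2=a\kappa$ at some $\eta$.
This is the equality case of Eq.~\ref{test} for $r=0$, where $m=1/\alpha$.
By Lemma~\ref{le:top},
\[
\Delta(0)=-\ln(1-x_2)-aJ(\alpha)\le\ln\alpha-a(\kappa-\ln\alpha)<0 ,
\]
and the strict inequality persists for nearby $\eta$.
For $a=3/2$ the hypothesis reads $\ln\alpha/(\alpha-1)<3/5$.
The left side is decreasing in $\alpha$, and $\ln2.6<0.96$.
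\eop

\subsection{Phase diagrams}

We now turn to the spinodal line, where the two descriptions disagree for every choice of $\alpha$ and $a$.

\begin{theorem}
\label{th:spin}
For all $\alpha>1$ and $a>0$, there is a finite $\eta_{\rm sp}>\eta_{\rm mp}$ such that $t_-=t_{p,-}$ for $\eta_{\rm cp}<\eta\le\eta_{\rm sp}$, and $t_->t_{p,-}$ for $\eta>\eta_{\rm sp}$.
As $\rho\to0$,
\begin{equation}
t_{p,-}\sim e\,\alpha\kappa\,\rho^{\kappa},\qquad
t_-\sim\frac{a^\kappa M_\alpha}{[\ln(1/\rho)]^{\alpha}},\qquad
M_\alpha=\max_{u>0}\frac{u^\alpha}{e^u-1}.
\label{asym}
\end{equation}
\end{theorem}

\pf
We apply Eq.~\ref{gap} at $x=x_-$.
There $q=z/\kappa$, and $z$ decreases from $\kappa$ to $0$ as $\eta$ increases.
For $\beta=1/t_{p,-}$, Eq.~\ref{phi} shows that $\phi_\beta$ increases on $[0,x_-]$.
Equation~\ref{identity} then gives $\Delta(r)\ge0$ for $r\le1$.
For $r>1$,
\begin{equation}
\frac{\Delta(r)}z=\frac{D(rx\|x)}z+\frac{r-1}\kappa-\frac az\ln\Big[1+\frac{z(r^\alpha-1)}{a\alpha\kappa}\Big].
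\label{gapz}
\end{equation}
The first term increases with $z$, because its second $r$-derivative $(1-x)/[r(1-rx)]$ does so for $r>1$.
The last term, including its sign, increases with $z$ by concavity of the logarithm.
The range $r\le1/x$ also shrinks as $z$ grows.
So if $x_-$ is realized at some $\eta$, it is realized at all smaller $\eta>\eta_{\rm cp}$.
By continuity, the set of such $\eta$ is closed in $(\eta_{\rm cp},\infty)$.

As $z\to0$ at fixed $r>1$, Eq.~\ref{gapz} tends to $r\ln r-r+1-G(r)/\kappa$.
This is negative, since it vanishes with its derivative at $r=1$ and has second derivative $1/r-r^{\kappa-1}<0$.
Hence $\eta_{\rm sp}<\infty$.
At $\eta=\eta_{\rm mp}$, the state $x_-$ is a unique maximizer by Proposition~\ref{pr:micro}, and it is nondegenerate because $\chi(x_-)=w^2/a$.
Such a maximizer persists under small changes of $\eta$, so $\eta_{\rm sp}>\eta_{\rm mp}$.

The equation for $x_-$ gives $x_-\sim e^{1/\kappa}\rho$, and Eq.~\ref{tpm} yields the first formula in Eq.~\ref{asym}.
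For $\eta>\eta_{\rm sp}$ we have $x_1\le x_L<x_-<x_R\le x_3$.
The function $t$ decreases on $[x_1,x_L]$, and its minimum on $[x_R,x_3]$ is at an endpoint.
Since $t(x_R)>t(x_L)$ and $t(x_3)=t(x_1)$, it follows that
\begin{equation}
t_-=t(x_L)=(\epsilon_{\rm j}+x_L^\alpha)/a,\qquad x_L=O(e^{-\eta}).
\label{tminus}
\end{equation}

To find $\epsilon_{\rm j}$, fix $\lambda>0$ and set $\epsilon=\lambda\eta^{-\alpha}$ and $x=\xi/\eta$.
Up to a term independent of $\xi$,
\[
s(\epsilon,x)=\psi(\xi)+H(\xi/\eta),\qquad\psi(\xi)=a\ln(1+\xi^\alpha/\lambda)-\xi ,
\]
where $H(x)=-x\ln x-(1-x)\ln(1-x)$.
Since $\psi\to-\infty$, and $H$ is bounded and continuous with $H(0)=0$, the maximizing $\xi$ stay bounded as $\eta\to\infty$ and accumulate only at maximizers of $\psi$.
Now $\psi(\xi)>0$ exactly when $\lambda<\xi^\alpha/(e^{\xi/a}-1)$, and the maximum of the right side is $a^\alpha M_\alpha$.

If $\lambda<a^\alpha M_\alpha$, the maximizing $\xi$ stay away from zero.
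For large $\eta$ the maximizing $x$ then exceed $x_-$, so $\epsilon\le\epsilon_{\rm j}$.
If $\lambda>a^\alpha M_\alpha$, the maximizing $\xi$ tend to zero, so the maximizing $x$ eventually lie below $a\kappa/(2\eta)$.
At that point $x^2\chi\to-a\kappa^2/4<0$, so it lies in $(x_L,x_R)$, and hence $\epsilon\ge\epsilon_{\rm j}$.
Thus $\eta^\alpha\epsilon_{\rm j}\to a^\alpha M_\alpha$.
Equation~\ref{tminus} and $\eta\sim\ln(1/\rho)$ complete the proof.
\eop

The deviation in $T_-$ noticed in Ref.~\cite{source} is therefore present at $N=\infty$.
It appears when the microcanonical jump passes over $x_-$, and $t_-/t_{p,-}$ diverges as $\rho\to0$.
The effect is already large at $\alpha=2$ and $\eta=6$.
There the value reported in Ref.~\cite{source} corresponds to $t_-\approx0.05$, while Eq.~\ref{tpm} gives $t_{p,-}\approx0.013$.

\subsection{Finite-size corrections to the free-energy barriers}

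When the barriers agree to order $N$, their difference has a finite limit.
Put $\chi_i=\chi(x_i)$ and $\theta=(x_2^\alpha-x_1^\alpha)/(x_3^\alpha-x_1^\alpha)$.

\begin{theorem}
\label{th:finite}
Let $1<\alpha\le2$, $a<a_0$, and $\eta>\eta_{\rm cp}$.
The reduced equal-height inverse temperatures and the barriers satisfy
\begin{align}
\beta_N^*-\beta_{p,N}^*&=\frac{\ln(\chi_3/\chi_1)}{2N(x_3^\alpha-x_1^\alpha)}+O(N^{-2}),\\
\beta^*\Delta F^\dagger-\beta^*\Delta F_p^\dagger&=\frac12\ln\frac{\chi_2}{\chi_1^{1-\theta}\chi_3^{\theta}}+O(N^{-1}).
\label{diff}
\end{align}
\end{theorem}

\pf
Each $x_i$ is the unique maximizer at $\epsilon_i$ and has $\chi_i>0$.
For $i=2$, this follows from Lemmas~\ref{le:top} and~\ref{le:stable}.
For $i=1,3$, it follows from Eq.~\ref{f}, and from Eq.~\ref{der} with $t'(x_i)<0$.
Stirling's formula and Laplace's method then give, uniformly near the $x_i$ and the $\epsilon_i$,
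\[
\Omega_p(n)=\frac{e^{-ND(x\|\rho)}}{\sqrt{2\pi Nx(1-x)}}\,[1+O(N^{-1})],\qquad
W_N(\epsilon)=\frac{e^{Ns(\epsilon)}}{\sqrt{\bar x(1-\bar x)\chi(\bar x)}}\,[1+O(N^{-1})],
\]
where $\bar x$ is the maximizer at $\epsilon$.

The three extrema are nondegenerate in both descriptions, since $t'(x_i)\ne0$ and $f''=t'/(t^2\cE')$.
Also, $\epsilon_2$ is the only maximizer of $f$ on $[\epsilon_3,\epsilon_1]$, by the proof of Proposition~\ref{pr:crit}.
At $\beta=\beta^*+\delta/N$ with bounded $\delta$, each extremum moves by $O(N^{-1})$, and the spacing of the values of $x$ is of the same order.
Up to a term independent of $i$, the logarithm of the $i$th extreme weight is therefore
\[
-Nf_p(x_i)+\delta x_i^\alpha-c_i+O(N^{-1}).
\]
Here $c_i=\frac12\ln[x_i(1-x_i)]$ for the conformational weight, and $c_i=\frac12\ln[x_i(1-x_i)\chi_i]$ for the total-energy weight.

The difference between the logarithms of the peak heights is strictly monotone in $\beta$.
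It thus vanishes only at $\delta=(c_3-c_1)/(x_3^\alpha-x_1^\alpha)+O(N^{-1})$, where the barrier equals
\[
NB_p+c_2-(1-\theta)c_1-\theta c_3+O(N^{-1}).
\]
Subtracting the results for the two choices of $c_i$ proves the theorem.
\eop

As an example, take $\alpha=2$, $a=3/2$, and $\eta=3$.
Then $x_1=1-x_3\approx0.0707$, $B\approx0.115$, and the reduced latent heat is $0.859$.
For $N=10^4$ and $\nu=5$, these give the barrier $1.15\times10^3$ and the latent heat $4.3\times10^8$ reported in Ref.~\cite{source}.
With $(\chi_1,\chi_2,\chi_3)\approx(9.34,\,4,\,29.9)$ and $\theta\approx0.285$, Eq.~\ref{diff} gives a difference of about $-0.59$ between the two barriers, which is below the precision quoted there.

\section{Conclusions}

We have determined the large-$N$ phase diagram of the generalized Thirring model for every exponent $\alpha>1$, and used it to establish which quantities can be obtained from the conformational density of states.
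The limiting transition temperature and latent heat can always be obtained in this way.
The leading barrier can be obtained, throughout $1<\alpha\le2$ and at every concentration with a transition, exactly when the kinetic heat capacity does not exceed $a_0$.
In that regime the solubility line is also reproduced.
This proves the agreement observed in Ref.~\cite{source} for point particles, and shows that it does not extend to particles with five or more quadratic degrees of freedom.
The spinodal line is reproduced only above a threshold concentration, and it is underestimated by an unbounded factor in dilute systems.

These results bear on rate theories that approximate the top of the total-energy profile by a parabola~\cite{rizzi2020,trugilhoEPL,saadat}.
For $1<\alpha\le2$ and $a<a_0$, the proof of Theorem~\ref{th:finite} shows that the top is indeed smooth and nondegenerate.
When $B<B_p$, on the other hand, $x_2$ lies inside the microcanonical jump, and $f'=\beta^*-1/t$ changes sign discontinuously at $\epsilon_{\rm j}$, so the limiting profile has a cusp.
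For $a=3/2$, we have not located the exponent between $2$ and $2.6$ at which this first happens.

\end{document}
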